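\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of a weak Harnack inequality]
{A short proof of the weak Harnack inequality for a space-time fractional
diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35B65, 35B50, 35R30}
\keywords{Fractional diffusion equation, nonlocal operator, weak Harnack
inequality, strong maximum principle, inverse source problem}

\begin{abstract}
We give a short, self-contained proof of the weak Harnack inequality of Jia,
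Peng and Yang for diffusion equations with a Caputo derivative in time and a
rough symmetric nonlocal operator in space. The past of a nonnegative
supersolution acts as a positive source, and one explicit barrier turns this
source into a pointwise lower bound. The only energy estimates needed are two
tests of a stationary equation in a fixed ball. The proof works in every
dimension and for all fractional orders. The strong maximum principle and
uniqueness for an inverse source problem are derived as consequences.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Equations of fractional order in both time and space describe particles that
alternate long waits with long jumps. This paper concerns the positivity of
their supersolutions. We begin with the notation. For $\gamma>0$ put
$g_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$ for $t>0$. All functions given for
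$t>0$ are extended by zero to $t\le0$, and $*$ is convolution in time. For
$\alpha\in(0,1)$ let $\partial_t^\alpha v=\frac{d}{dt}(g_{1-\alpha}*v)$. In a
bounded domain $\Omega\subset\R^n$, $n\ge1$, we consider
\begin{equation}\label{eq}
\partial_t^\alpha(u-u_0)+Lu=f\quad\text{in }(0,T)\times\Omega,
\end{equation}
where
\[
Lu(t,x)=\mathrm{p.v.}\int_{\R^n}\bigl(u(t,x)-u(t,y)\bigr)k(x,y)\,dy .
\]

The kernel $k\ge0$ is measurable and symmetric. Given $\beta\in(0,1)$ and
$\Lambda\ge1$, we write $k\in\mathcal K(\beta,\Lambda)$ if, for every ball
$D=B(x_0,R)\subset\Omega$ and every $v\in H^\beta(D)$,
\begin{gather}
\int_{\R^n}\min\Bigl\{1,\frac{|x_0-y|^2}{R^2}\Bigr\}k(x_0,y)\,dy
\le\Lambda R^{-2\beta},\label{K1}\\
\Lambda^{-1}[v]_D^2\le\int_D\int_D\bigl(v(x)-v(y)\bigr)^2k(x,y)\,dx\,dy
\le\Lambda[v]_D^2.\label{K2}
\end{gather}
Here $[v]_D^2=\int_D\int_D(v(x)-v(y))^2|x-y|^{-n-2\beta}\,dx\,dy$. No pointwise
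bound on $k$ is assumed. Every kernel of the class $\mathcal R(\beta_0,\Lambda)$
in \cite{JPY} satisfies these conditions, once the fixed constants in the
definition of that class are absorbed into $\Lambda$.

In 2013, Zacher \cite{Za} published a weak Harnack inequality for
time-fractional equations with a second order operator, and Felsinger and
Kassmann \cite{FK} published one for $\partial_t+L$. In 2016, Jia, Peng and Yang
\cite{JPY} combined the two methods to treat \eqref{eq} for $n=2,3$ and
$\beta>n/4$. Their proof consists of two Moser iterations, a parabolic
logarithmic estimate based on a weighted Poincar\'e inequality, and the
Bombieri--Giusti lemma. Moser's method was later extended to general memory
kernels in \cite{KRZ}, while De Giorgi's method was used for H\"older continuity
in \cite{ACV}. For the stationary equation, weak Harnack inequalities under
hypotheses like \eqref{K1}--\eqref{K2} can be found in \cite{DK,GHH,HY}. In
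2025, Ryszewska and Zacher \cite{RZ}, adapting the tail estimate of Kassmann and
Weidner \cite{KW}, bounded the memory term of a one-dimensional second order
equation by the infimum of the supersolution. Their argument takes the weak
Harnack inequality as an input.

We proceed in the opposite order. We bound the memory term directly, and the
weak Harnack inequality is a special case of that bound. The paper contains the
following.
\begin{itemize}
\item A proof of the weak Harnack inequality \cite[Theorem 3.1]{JPY}, now for
all $n\ge1$ and $\alpha,\beta\in(0,1)$. It needs no Moser iteration, Sobolev
embedding, weighted Poincar\'e inequality or covering argument, and neither the
Bombieri--Giusti nor the John--Nirenberg lemma. No regularity theorem or heat
kernel bound is quoted. The one external fact is that a Dirichlet form generates
a Markov semigroup.
\item Short derivations of the maximum principles and of the uniqueness theorem
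for the inverse source problem in \cite{JPY}.
\end{itemize}

Several ingredients are classical. Lemma \ref{log} uses Moser's logarithmic test
function \cite{Mo} and the nonlocal Picone identity (see \cite{FrS}). Lemma
\ref{inf} is a growth lemma, as in \cite{GHH,HY}, proved by the level set method
of Stampacchia \cite{St} and Ladyzhenskaya--Ural'tseva \cite{LU}. Lemma
\ref{semi} is a variant of Nash's use of symmetry and the semigroup law
\cite{Na,FS}. Lemma \ref{ext} is an $L^2$ version of the extremum principle for
fractional derivatives \cite{Lu}. The barrier in Theorem \ref{memory} is an
elementary substitute for the subordination formula \cite{BM,CKKW}. To our
knowledge, the reduction of the weak Harnack inequality to these steps is new.

Section \ref{sec:pre} sets up the weak formulation. Section \ref{sec:har} proves
the weak Harnack inequality in four steps. Sections \ref{sec:max} and
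\ref{sec:inv} treat the maximum principles and the inverse problem. The
classical results that we quote are stated in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces}
We write $B_R=B(0,R)$, $v^+=\max\{v,0\}$, and $|E|$ for the Lebesgue measure of
$E$. The inner product and norm of $L^2$ in the space variable are
$(\cdot,\cdot)$ and $\|\cdot\|$. The form associated with $L$ is
\[
\E(v,\varphi)=\frac12\int_{\R^n}\int_{\R^n}
\bigl(v(x)-v(y)\bigr)\bigl(\varphi(x)-\varphi(y)\bigr)k(x,y)\,dx\,dy .
\]
For an open set $D\subset\Omega$, let $X(D)$ be the Hilbert space of functions
$v$ on $\R^n$ with
\[
\|v\|_{X(D)}^2=\int_Dv^2\,dx+\int_D\int_{\R^n}\bigl(v(x)-v(y)\bigr)^2
\bigl(k(x,y)+|x-y|^{-n-2\beta}\bigr)\,dy\,dx<\infty .
\]
This space contains the constants. It is stable under composition with Lipschitz
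functions and under products of bounded elements. Let $X_e(D)$ and
$H^\beta_e(D)$ consist of the elements of $X(D)$ and of $H^\beta(\R^n)$,
respectively, that vanish outside $D$. The form $\E$ is bounded on
$X(D)\times X_e(D)$. Since $(a-b)(a^+-b^+)\ge(a^+-b^+)^2$, every $z\in X(D)$
with $z\le0$ outside $D$ satisfies
\begin{equation}\label{plus}
z^+\in X_e(D),\qquad \E(z,z^+)\ge\E(z^+,z^+)\ge0 .
\end{equation}

\subsection{Weak supersolutions}
Let $u_0\in L^2(D)$ and $f\in L^2((0,T)\times D)$. We call
$u\in L^2(0,T;X(D))$ a \emph{weak supersolution} of \eqref{eq} in
$(0,T)\times D$ if
\begin{equation}\label{weak}
\int_0^T\Bigl[-\dot\theta\,\bigl(g_{1-\alpha}*(u-u_0),\varphi\bigr)
+\theta\,\E(u,\varphi)\Bigr]dt\ge\int_0^T\theta\,(f,\varphi)\,dt
\end{equation}
for all nonnegative $\varphi\in X_e(D)$ and all nonnegative
$\theta\in C^\infty([0,T])$ with $\theta(T)=0$. For a \emph{weak solution},
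equality is required. As in \cite{JPY}, a \emph{nonnegative} supersolution is
nonnegative for $x$ in all of $\R^n$.

Choose $0\le\omega_m\in C_c^\infty((0,1/m))$ with integral one, and put
$u_m=\omega_m*u$. Then $u_m\in C^\infty((-\infty,T];X(D))$, $u_m=0$ for $t\le0$,
and $u_m\to u$ in $L^2((0,T)\times D)$. If $u_0\ge0$ in $D$, the term with $u_0$
can be dropped from \eqref{weak}, because it equals
$-(u_0,\varphi)\int_0^T\theta g_{1-\alpha}\,dt\le0$. The choice
$\theta=\omega_m(t-\cdot)$ then gives, for every $t\in(0,T]$,
\begin{equation}\label{smooth}
(\partial_t^\alpha u_m(t),\varphi)+\E(u_m(t),\varphi)
\ge((\omega_m*f)(t),\varphi),\qquad 0\le\varphi\in X_e(D).
\end{equation}

\subsection{An extremum principle}
The function $j=-\dot g_{1-\alpha}$ is positive and decreasing on $(0,\infty)$.
If $z$ is continuous, vanishes for negative times and is $C^1$ near $t$, then
Marchaud's formula holds:
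\begin{equation}\label{marchaud}
\partial_t^\alpha z(t)=\int_{-\infty}^t\bigl(z(t)-z(\sigma)\bigr)
j(t-\sigma)\,d\sigma .
\end{equation}
For $z\in C^1$ this is an integration by parts in $g_{1-\alpha}*\dot z$. For $z$
vanishing near $t$ it is differentiation under the integral sign. The general
$z$ is a sum of two such functions.

\begin{lemma}\label{ext}
Let $0\le t_1<T$. Let $z:(-\infty,T]\to L^2(D)$ be continuous, and $C^1$ on
$(t_1,T]$, with $z(t)=0$ for $t\le0$ and $z(t)\le0$ for $t\le t_1$. If
$z^+\not\equiv0$, there is $t\in(t_1,T]$ such that $\varphi=z^+(t)$ satisfies
\[
(\partial_t^\alpha z(t),\varphi)>
\int_0^{t_1}j(t-\sigma)\,(-z(\sigma),\varphi)\,d\sigma .
\]
\end{lemma}

\begin{proof}
Let $t$ maximize $\|z^+(t)\|$. Then $t>t_1$ and
$(z(\sigma),\varphi)\le\|\varphi\|^2=(z(t),\varphi)$ for all $\sigma\le t$. Pair
\eqref{marchaud} with $\varphi$. The integral over $(t_1,t)$ is nonnegative. The
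integral over $(-\infty,t_1)$ exceeds the asserted bound by
$\|\varphi\|^2g_{1-\alpha}(t-t_1)>0$.
\end{proof}

\subsection{Scaling and the semigroup in a ball}\label{sec:scale}
Let $B(x_0,\eta r)\subset\Omega$ with $\eta>1$. Replace $u$ by
$u(r^{2\beta/\alpha}t,x_0+rx)$, $f$ by $r^{2\beta}f(r^{2\beta/\alpha}t,x_0+rx)$,
and $k$ by $r^{n+2\beta}k(x_0+rx,x_0+ry)$. This preserves \eqref{K1}, \eqref{K2}
and \eqref{weak}. So we may take $x_0=0$ and $r=1$, and we put $B=B_1$.

By \eqref{K1} with $R=\eta-1$, every Lipschitz function $\psi:\R^n\to[0,1]$
satisfies
\begin{equation}\label{cut}
\int_{\R^n}\bigl(\psi(x)-\psi(y)\bigr)^2k(x,y)\,dy
+\int_{\R^n\setminus B_\eta}k(x,y)\,dy\le C,\qquad x\in B,
\end{equation}
where $C$ depends only on $\beta,\Lambda,\eta$ and the Lipschitz constant. Use
\eqref{K2} on $B_\eta\times B_\eta$, and \eqref{cut} outside this set. It
follows that $X_e(B)=H^\beta_e(B)$, with equivalent norm
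$(\E(v,v)+\|v\|^2)^{1/2}$, and that
$\|v\|_{X(B)}\le C(\|v\|_{H^\beta(\R^n)}+\|v\|_{L^\infty(\R^n)})$.

The supersolutions in $B_\eta$ considered in \cite{JPY} are bounded and belong
to $L^2(0,T;H^\beta(\R^n))$. They satisfy \eqref{weak} for bounded
$\varphi\in H^\beta_e(B)$, and hence for all $\varphi$ by truncation. Thus they
are supersolutions in $(0,T)\times B$ in our sense.

The form $(\E,X_e(B))$ is closed and densely defined in $L^2(B)$, and replacing
$v$ by $\min\{v^+,1\}$ does not increase $\E(v,v)$. Let $A$ be its self-adjoint
operator. By Lemma \ref{BD}, the operators $P_s=e^{-sA}$ are symmetric, preserve
nonnegativity, and satisfy $P_s\one_B\le1$. Elements of $L^2(B)$ are extended by
zero outside $B$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The weak Harnack inequality}\label{sec:har}

For $\delta\in(0,1)$, $\tau>0$, $t_0\ge0$ and $r>0$, set
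\begin{align*}
Q_-&=(t_0,\ t_0+\delta\tau r^{2\beta/\alpha})\times B(x_0,\delta r),\\
Q_+&=(t_0+(2-\delta)\tau r^{2\beta/\alpha},\ t_0+2\tau r^{2\beta/\alpha})
\times B(x_0,\delta r).
\end{align*}

\begin{theorem}\label{main}
Let $n\ge1$, $\alpha,\beta,\delta\in(0,1)$, $\eta>1$, $\tau>0$ and
$k\in\mathcal K(\beta,\Lambda)$. Suppose that $B(x_0,\eta r)\subset\Omega$ and
$t_0+2\tau r^{2\beta/\alpha}\le T$. Let $u$ be a nonnegative weak supersolution
of \eqref{eq} in $(0,t_0+2\tau r^{2\beta/\alpha})\times B(x_0,r)$, with $f=0$
and $u_0\ge0$ in $B(x_0,r)$. Then
\[
\frac1{|Q_-|}\int_{Q_-}u\,dx\,dt\le C\essinf_{Q_+}u,
\qquad C=C(\Lambda,\delta,\tau,\eta,\alpha,\beta,n).
\]
\end{theorem}

We use the normalization of Section \ref{sec:scale} and put
$B'=B_{(1+\delta)/2}$. The first three steps involve neither $u$ nor $\alpha$.
In them, $C$ and $c$ denote positive constants depending only on
$n,\beta,\Lambda,\delta,\eta$.

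Fix a measurable set $E\subset B_\delta$ with $|E|\ge|B_\delta|/2$, and let
\[
w=(1+A)^{-1}\one_E=\int_0^\infty e^{-s}P_s\one_E\,ds .
\]
Then $0\le w\in X_e(B)$ and
\begin{equation}\label{res}
\E(w,\varphi)+(w,\varphi)=\int_E\varphi\,dx,\qquad\varphi\in X_e(B).
\end{equation}

\subsection{An estimate for $\log w$}

\begin{lemma}\label{log}
For $0<\ell<1/2$ we have $|B'\cap\{w<\ell\}|\le C/\log\frac1{2\ell}$.
\end{lemma}

\begin{proof}
Let $W=w+\ell$. Fix a Lipschitz function $0\le\psi\le1$, equal to $1$ on $B'$
and supported in $B$. For $a,b>0$ and $p,q\in\R$,
\[
(a-b)\Bigl(\frac{p^2}a-\frac{q^2}b\Bigr)=(p-q)^2-\frac{(pb-qa)^2}{ab},
\qquad \frac{(a-b)^2}{ab}\ge(\log a-\log b)^2 .
\]
Take $\varphi=\psi^2/W$ in \eqref{res}, and apply these relations with $a,b$ the
values of $W$ and $p,q$ the values of $\psi$ at $x,y$. By \eqref{cut},
\[
\int_E\frac{dy}{W(y)}+\frac12\int_{B'}\int_{B'}
\Bigl(\log\frac{W(x)}{W(y)}\Bigr)^2k(x,y)\,dx\,dy\le\E(\psi,\psi)+|B|\le C .
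\]
Since $|x-y|\le2$ on $B'\times B'$, condition \eqref{K2} and the Cauchy--Schwarz
inequality give $\int_{B'}\int_{B'}|\log(W(x)/W(y))|\,dx\,dy\le C$. If
$w(x)<\ell$, then
\[
\log\frac1{2\ell}\le\log\frac1{W(x)}
\le\Bigl|\log\frac{W(x)}{W(y)}\Bigr|+\frac1{W(y)} .
\]
Integrate this over $x\in B'\cap\{w<\ell\}$ and $y\in E$, and divide by $|E|$.
\end{proof}

\subsection{An estimate for $\inf w$}

\begin{lemma}\label{inf}
There is $c_0=c_0(n,\beta,\Lambda,\delta,\eta)\in(0,1)$ such that $w\ge c_0$
a.e.\ in $B_\delta$.
\end{lemma}

\begin{proof}
Fix a Lipschitz function $0\le\psi\le1$, equal to $1$ on $B_\delta$ and
supported in $B'$. For $0<\ell<1/2$ and $\lambda\ge0$ put
\[
v=v_\lambda=(\psi-w/\ell-\lambda)^+,\qquad
Z=Z_\lambda=\{v_\lambda>0\}\subset B'\cap\{w<\ell\}.
\]
The constants below do not depend on $\ell$ or $\lambda$. By \eqref{plus} and
\eqref{res},
\[
\E(v,v)\le\E(\psi,v)-\E(w/\ell,v)\le\E(\psi,v)+(w/\ell,v)
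\le C|Z|^{1/2}\E(v,v)^{1/2}+|Z| .
\]
For the last step, only pairs with $x\in Z$ or $y\in Z$ contribute to
$\E(\psi,v)$, so the Cauchy--Schwarz inequality and \eqref{cut} apply; moreover
$v\le1$ and $w/\ell\le1$ on $Z$. Hence $\E(v,v)\le C|Z|$.

Suppose $|Z|>0$ and define $R$ by $|B_R|=2|Z|$. By Lemma \ref{log},
$R\le\eta-1$ if $\ell$ is small. For each $x\in Z$, the function $v$ then
vanishes on at least half of the ball $B(x,R)\subset B_\eta$. With \eqref{K2}
this gives
\[
|Z|R^{-n-2\beta}\|v\|^2\le[v]_{B_\eta}^2\le2\Lambda\E(v,v)\le C|Z| .
\]
Thus $\|v\|^2\le C|Z|^{1+2\nu}$ with $\nu=\beta/n$, and
\[
Y(\lambda):=\int_Bv_\lambda\,dx\le|Z_\lambda|^{1/2}\|v_\lambda\|
\le C|Z_\lambda|^{1+\nu}.
\]
The function $Y$ is Lipschitz and $Y'(\lambda)=-|Z_\lambda|$ a.e. Therefore
$(Y^{\nu/(1+\nu)})'\le-c$ a.e.\ where $Y>0$. If $Y(1/2)>0$, integration over
$(0,1/2)$ yields
\[
c/2\le Y(0)^{\nu/(1+\nu)}\le C|Z_0|^\nu .
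\]
By Lemma \ref{log}, this fails for a sufficiently small
$\ell=\ell(n,\beta,\Lambda,\delta,\eta)$. For that $\ell$ we have $v_{1/2}=0$,
so $w\ge\ell/2$ a.e.\ in $B_\delta$.
\end{proof}

\subsection{An estimate for the semigroup}
Symmetry now allows us to pass from indicators of large sets to arbitrary
nonnegative data.

\begin{lemma}\label{semi}
There are $S,c_1>0$, depending only on $n,\beta,\Lambda,\delta,\eta$, such that
every nonnegative $h\in L^2(B)$ satisfies
\[
\int_0^{2S}P_sh\,ds\ge c_1\int_{B_\delta}h\,dx\quad\text{a.e.\ in }B_\delta .
\]
\end{lemma}

\begin{proof}
Define $S$ by $e^{-S}=c_0/2$, and let $K=\int_0^SP_s\,ds$. For every
$E\subset B_\delta$ with $|E|\ge|B_\delta|/2$, Lemma \ref{inf} and the bound
$P_s\one_E\le1$ give
\[
K\one_E\ge\int_0^\infty e^{-s}P_s\one_E\,ds-e^{-S}\ge\frac{c_0}2
\quad\text{a.e.\ in }B_\delta .
\]
Let $\mu\ge0$ be a median of $Kh$ on $B_\delta$, so that both
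$E_-=B_\delta\cap\{Kh\le\mu\}$ and $E_+=B_\delta\cap\{Kh\ge\mu\}$ have measure
at least $|B_\delta|/2$. Since $K$ is symmetric,
\[
\mu|B_\delta|\ge(Kh,\one_{E_-})=(h,K\one_{E_-})
\ge\frac{c_0}2\int_{B_\delta}h\,dx .
\]
By the semigroup law and the inequality $Kh\ge\mu\one_{E_+}$,
\[
S\int_0^{2S}P_sh\,ds\ge K(Kh)\ge\mu K\one_{E_+}\ge\frac{c_0}2\,\mu
\quad\text{a.e.\ in }B_\delta .
\]
The two estimates give the claim with $c_1=c_0^2/(4S|B_\delta|)$.
\end{proof}

\subsection{Proof of the Harnack inequality}
We prove a stronger statement, in which the whole past of $u$ appears.

\begin{theorem}\label{memory}
Let $0<t_1<t_2<t_3$. Let $u$ be a nonnegative weak supersolution of \eqref{eq}
in $(0,t_3)\times B$, with $f=0$ and $u_0\ge0$ in $B$. Then
\begin{equation}\label{mem}
\int_0^{t_1}\int_{B_\delta}j(t_3-\sigma)\,u(\sigma,x)\,dx\,d\sigma
\le C\essinf_{(t_2,t_3)\times B_\delta}u,
\end{equation}
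where $C$ depends only on $n,\alpha,\beta,\Lambda,\delta,\eta$, $t_2-t_1$ and
$t_3-t_1$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{mem} for $u_m$, since $u_m\to u$ in
$L^2((0,t_3)\times B)$ and a subsequence converges a.e. We therefore write $u$
for $u_m$ and use \eqref{smooth}. Put
\[
h=\frac{\one_B}{t_3-t_1}\int_0^{t_1}j(t_3-\sigma)\,u(\sigma)\,d\sigma,
\qquad\varepsilon=\frac{t_2-t_1}{4S}.
\]
Since $0<1-\alpha<1$, there is $M=M(\alpha,\varepsilon)>0$ with
$g_{2-\alpha}(\xi)\le\varepsilon+M\xi$ for all $\xi>0$. Our barrier is
\[
v(t)=\int_0^\infty e^{-Ms}\,\xi^+P_sh\,ds,\qquad
\xi=\xi(t,s)=t-t_1-\varepsilon s .
\]
It belongs to $C^1(\R;L^2(B))$ and vanishes for $t\le t_1$.

Let $t\in(t_1,t_3]$. We have $\partial_t^\alpha\xi^+=g_{2-\alpha}(\xi)$ and
$AP_sh=-\partial_sP_sh$. Integration by parts in $s$, justified by the spectral
theorem, shows that $v(t)$ lies in the domain of $A$ and that
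\begin{equation}\label{barrier}
\begin{split}
\partial_t^\alpha v+Av&=(t-t_1)h+\int_{\{s>0:\,\xi>0\}}e^{-Ms}
\bigl(g_{2-\alpha}(\xi)-\varepsilon-M\xi\bigr)P_sh\,ds\\
&\le(t_3-t_1)h .
\end{split}
\end{equation}

We claim that $z=v-u\le0$ up to time $t_3$. Outside $B$, and for $t\le t_1$, we
have $z=-u\le0$. If the claim fails, take $t$ and $\varphi=z^+(t)$ from Lemma
\ref{ext}. By \eqref{plus}, and because $j$ is decreasing,
\[
(\partial_t^\alpha z(t),\varphi)+\E(z(t),\varphi)
>\int_0^{t_1}j(t-\sigma)\,(u(\sigma),\varphi)\,d\sigma
\ge(t_3-t_1)(h,\varphi).
\]
But by \eqref{smooth} and \eqref{barrier}, the left side is at most
$(t_3-t_1)(h,\varphi)$. This contradiction proves the claim.

Finally, $\xi\ge(t_2-t_1)/2$ when $t\ge t_2$ and $s\le2S$. For $t\in(t_2,t_3)$,
Lemma \ref{semi} therefore gives
\[
u(t)\ge v(t)\ge\frac{t_2-t_1}2\,e^{-2MS}c_1\int_{B_\delta}h\,dx
\quad\text{a.e.\ in }B_\delta ,
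\]
which is \eqref{mem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After scaling, apply Theorem \ref{memory} with $t_1=t_0+\delta\tau$,
$t_2=t_0+(2-\delta)\tau$ and $t_3=t_0+2\tau$. The differences $t_2-t_1$ and
$t_3-t_1$ depend only on $\delta$ and $\tau$. The left side of \eqref{mem} is at
least $j(2\tau)\int_{Q_-}u\,dx\,dt$.
\end{proof}

\begin{remark}
Suppose that $f\ge-F$ for a constant $F\ge0$, instead of $f=0$. Since
$\partial_t^\alpha g_{1+\alpha}(t-t_1)=1$ for $t>t_1$, the same proof applies to
$z=v-u-Fg_{1+\alpha}(t-t_1)$. Scaling back, we obtain Theorem \ref{main} with
the right side $C(\essinf_{Q_+}u+r^{2\beta}F)$. This covers
\cite[Remark 3.2]{JPY}.
\end{remark}

\begin{remark}
The proof relies on $k$ being symmetric and independent of time, as it is in
\cite{JPY}. It does not replace Moser's method for the time-dependent
coefficients of \cite{Za,KRZ}. We have not tracked the constants as $\alpha\to1$
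or $\beta\to1$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximum principles}\label{sec:max}

Throughout this section $k\in\mathcal K(\beta,\Lambda)$. We start with the weak
maximum principle.

\begin{theorem}\label{wmp}
Let $u$ be a weak supersolution of \eqref{eq} in $(0,T)\times\Omega$, with
$f\ge0$, $u_0\ge0$, and $u\ge0$ outside $\Omega$. Then $u\ge0$.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{ext} applies to $z=-u_m$ for some $m$, with $t_1=0$.
Together with \eqref{plus} it gives
$(\partial_t^\alpha z(t),\varphi)+\E(z(t),\varphi)>0$, contrary to
\eqref{smooth}.
\end{proof}

The strong maximum principle follows from Theorem \ref{memory}.

\begin{theorem}\label{smp}
Let $u$ be a weak supersolution of \eqref{eq} with $f=0$ in $(0,T)\times D$, for
every ball $D\Subset\Omega$. Let $\mu\in\R$, and assume that $u\ge\mu$ in
$(0,T)\times\R^n$ and $u_0\ge\mu$ in $\Omega$. If
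$\essinf_{(t_2,t_3)\times D_0}u=\mu$ for some ball $D_0\Subset\Omega$ and some
$0<t_2<t_3\le T$, then $u=\mu$ a.e.\ in $(0,t_2)\times\Omega$.
\end{theorem}

\begin{proof}
Subtracting $\mu$ from $u$ and $u_0$, we may assume $\mu=0$. Any ball
$D\Subset\Omega$ can play the role of $B_\delta$ after scaling, with $\delta$
and $\eta$ close to $1$. Letting $t_1\uparrow t_2$ in \eqref{mem}, we find $u=0$
a.e.\ in $(0,t_2)\times D_0$. If a ball $D\Subset\Omega$ meets $D_0$, then
$\essinf_{(t,t_2)\times D}u=0$ for every $t\in(0,t_2)$. So $u=0$ a.e.\ in
$(0,t_2)\times D$, again by \eqref{mem}. Since $\Omega$ is connected, every
point of $\Omega$ is reached by a finite chain of such balls.
\end{proof}

In \cite[Theorem 4.2]{JPY} one has $u(t)\in H^\beta_e(\Omega)$, $\beta>1/2$ and
$\mu=\essinf_{(0,T)\times\Omega}u$. There $\mu\le0$, since otherwise
$\one_\Omega=\min\{u(t)/\mu,1\}$ would belong to $H^\beta(\R^n)$, which is
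impossible for $\beta\ge1/2$. Hence $u\ge\mu$ in all of $\R^n$, and Theorem
\ref{smp} applies.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An inverse source problem}\label{sec:inv}

As in \cite[Section 5]{JPY}, we now assume that $n/4<\beta<1$ and
\[
k(x,y)=\frac{a\bigl((x-y)/|x-y|\bigr)}{|x-y|^{n+2\beta}},
\qquad a\text{ even},\quad\Lambda^{-1}\le a\le\Lambda .
\]
Then \eqref{K1} and \eqref{K2} hold with a larger $\Lambda$, and
$X_e(\Omega)=H_e^\beta(\Omega)$. Let $A_\Omega$ be the self-adjoint operator of
$(\E,H_e^\beta(\Omega))$. It has a bounded inverse, because
$\int_{\R^n\setminus\Omega}k(x,y)\,dy\ge c>0$ for $x\in\Omega$. We equip its
domain $\mathcal D$ with the norm $\|A_\Omega w\|$.

\begin{problem}\label{prob}
Let $x_0\in\Omega$ and $q\in L^2(\Omega)$ be given, with $q\ge0$ and
$q\not\equiv0$. Let $u$ be the weak solution of \eqref{eq} that vanishes outside
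$\Omega$, with $u_0=0$ and $f=\rho(t)q(x)$, where $\rho\in C^1([0,T])$. Recover
$\rho$ from $u(t,x_0)$, $0\le t\le T$.
\end{problem}

\subsection{Regularity and Duhamel's principle}

\begin{lemma}\label{cont}
The space $\mathcal D$ embeds continuously in $C(\Omega)$, with the topology of
locally uniform convergence.
\end{lemma}

\begin{proof}
For $w\in\mathcal D$ and $\chi\in C_c^\infty(\Omega)$ we have, as distributions
on $\R^n$,
\[
L(\chi w)=\chi A_\Omega w+wL\chi
-\int_{\R^n}\bigl(\chi(\cdot)-\chi(y)\bigr)\bigl(w(\cdot)-w(y)\bigr)
k(\cdot,y)\,dy .
\]
The function $L\chi$ is bounded, and the last term has $L^2$ norm at most
$C\E(w,w)^{1/2}$ by the Cauchy--Schwarz inequality. So
$\|L(\chi w)\|\le C\|A_\Omega w\|$. The Fourier symbol of $L$ is comparable to
$|\xi|^{2\beta}$, whence $\|\chi w\|_{H^{2\beta}(\R^n)}\le C\|A_\Omega w\|$.
Since $2\beta>n/2$, the lemma follows.
\end{proof}

Let $E_\alpha$ be the Mittag-Leffler function and put
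$V(t)=A_\Omega^{-1}\bigl(1-E_\alpha(-t^\alpha A_\Omega)\bigr)q$. By Lemma
\ref{ML} and the spectral theorem, $V\in C([0,T];\mathcal D)$ and
\begin{equation}\label{V}
g_{1-\alpha}*V=g_1*(q-A_\Omega V).
\end{equation}
Thus $V$ is the solution for $\rho=1$. For general $\rho$, the function
$u=\rho(0)V+\dot\rho*V$ lies in $C([0,T];\mathcal D)$ and satisfies
$g_{1-\alpha}*u=g_1*(\rho q-A_\Omega u)$. It is therefore a weak solution, and
it is unique by Theorem \ref{wmp}. By Lemma \ref{cont}, $u$ and $V$ are
continuous on $[0,T]\times\Omega$. Moreover,
\begin{equation}\label{duh}
g_1*u=\rho*V .
\end{equation}

\subsection{Uniqueness}
The last step is the convolution argument of Liu, Rundell and Yamamoto
\cite{LRY}, which is also used in \cite{JPY}.

\begin{theorem}
In Problem \ref{prob}, if $u(t,x_0)=0$ for $0\le t\le T$, then $\rho=0$ on
$[0,T]$.
\end{theorem}

\begin{proof}
Theorem \ref{wmp} gives $V\ge0$, and $V$ is a supersolution with $f=0$ because
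$q\ge0$. If $V(t,x_0)=0$ for some $t\in(0,T)$, then continuity and Theorem
\ref{smp} give $V=0$ in $(0,t)\times\Omega$. By \eqref{V} this forces $q=0$,
which is excluded. Hence $V(\cdot,x_0)>0$ on $(0,T)$. By \eqref{duh},
$\rho*V(\cdot,x_0)=0$ on $(0,T)$, and Lemma \ref{Tit} yields $\rho=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Classical results}

Only the first of these lemmas is used in the proof of Theorem \ref{main}.

\begin{lemma}[{\cite[Theorems 1.3.1 and 1.4.1]{FOT}}]\label{BD}
Let $\E$ be a closed, densely defined, nonnegative symmetric form on $L^2(B)$,
with associated self-adjoint operator $A$. Suppose that for each $v$ in the form
domain, $\bar v=\min\{v^+,1\}$ is in the form domain and
$\E(\bar v,\bar v)\le\E(v,v)$. Then $0\le e^{-sA}h\le1$ whenever $0\le h\le1$
and $s\ge0$.
\end{lemma}

\begin{lemma}[\cite{Po}]\label{ML}
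For $0<\alpha<1$, the function
$E_\alpha(z)=\sum_{i\ge0}z^i/\Gamma(\alpha i+1)$ is continuous and bounded on
$(-\infty,0]$. For $\lambda>0$, the function
$y(t)=\lambda^{-1}(1-E_\alpha(-\lambda t^\alpha))$ satisfies
$g_{1-\alpha}*y=g_1*(1-\lambda y)$.
\end{lemma}

\begin{lemma}[\cite{Ti}]\label{Tit}
If $a,b\in L^1(0,T)$ and $a*b=0$ a.e.\ in $(0,T)$, there are $T_1,T_2\in[0,T]$
with $T_1+T_2\ge T$ such that $a=0$ a.e.\ in $(0,T_1)$ and $b=0$ a.e.\ in
$(0,T_2)$.
\end{lemma}

\end{document}
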